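\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{lem*}{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\LP}{\Delta_d^{\mathrm{LP}}}
\newcommand{\lat}{\Delta_d^{\mathrm{lat}}}

\title{Sharp and universal Montgomery Lemmata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K38, 42B05, 52C17, 58J50, 65D32}
\keywords{Montgomery's Lemma, Laplacian eigenfunctions, sharp constant, sphere packing, quadrature.}

\begin{document}

\begin{abstract}
Montgomery's Lemma bounds the low-frequency energy of a sum of Dirac masses from below. We identify its best constant on compact manifolds. If $M$ has dimension $d$ and volume one, and $(\phi_k)$ are its Laplacian eigenfunctions, then for all points $x_n\in M$ and weights $a_n\ge0$
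$$\sum_{k=0}^{X}\Big|\sum_{n=1}^N a_n\phi_k(x_n)\Big|^2\ge(\kappa_d-o(1))\,X\sum_{n=1}^N a_n^2\qquad (X\to\infty).$$
The constant $\kappa_d$ depends only on the dimension and is optimal on every manifold. We evaluate it for $d=1,2,8,24$. The main step is a transference principle: for any prescribed weights, the minimum of the left-hand side is asymptotically the same on all closed manifolds. For vector weights with nonnegative inner products, the best constant is given in every dimension by the Cohn--Elkies bound for sphere packing. We give applications to numerical integration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Montgomery's Lemma.}
A finite set of points on a torus cannot be invisible to all low frequencies. The quantitative form of this fact goes back to Cassels \cite{cassels} in dimension one, and it underlies many lower bounds in discrepancy theory. For frequencies in a disk it reads as follows.

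\begin{lem*}[Montgomery \cite{mont}]
For all $x_1,\dots,x_N\in\TT^2=\RR^2/\ZZ^2$ and $R>0$,
\begin{equation}\label{e.mont}
\sum_{k\in\ZZ^2,\ |k|\le R}\Big|\sum_{n=1}^N e^{2\pi i\langle k,x_n\rangle}\Big|^2\ge\frac{\pi}{4}R^2N .
\end{equation}
\end{lem*}

One replaces the sharp cutoff by a multiplier that is supported in the disk and has a nonnegative kernel, and then discards the off-diagonal terms. In dimension $d$ this gives $2^{-d}$ per point and per frequency. By a theorem of Siegel \cite{siegel}, no such multiplier supported in the Euclidean ball gives more than $2^{-d}$.

\subsection{Related recent results}
Let $(\phi_k)$ be the Laplacian eigenfunctions of a smooth closed $d$-dimensional manifold $M$. Bilyk, Dai and Steinerberger \cite{BDS} proved that, for points $x_n\in M$ and weights $a_n\geq0$,
\begin{equation}\label{e.bds}
\sum_{k=0}^{X}\Big|\sum_{n=1}^N a_n\phi_k(x_n)\Big|^2\gtrsim_M\frac{X}{(\log X)^{d/2}}\sum_{n=1}^Na_n^2 .
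\end{equation}
Brandolini, Gariboldi and Gigante \cite{BGG} removed the logarithm; see also \cite{GG}. This settles the order of magnitude, with an unspecified constant depending on $M$. Steinerberger \cite{stein} obtained explicit dimensional constants in the special case of exact quadrature rules.

Linear programming bounds for exact rules on spheres go back to Delsarte, Goethals and Seidel \cite{DGS} and Yudin \cite{yudin}. Their link with sphere packing has appeared in several recent works. Cohen, Cohn and Viazovska \cite{CCV} used the auxiliary functions of sphere packing to show that, among point processes of given density in $\RR^8$ and $\RR^{24}$, the $E_8$ and Leech lattices have the largest spectral gap around the origin. This is the Euclidean, exactly vanishing counterpart of \eqref{e.values} below. Huang \cite{huang} used packing bounds to find the cost of asymptotically isometric polynomial sampling on balls in the same two dimensions. He also describes Gorbachev's use of the Euclidean linear program for spherical designs and cubature.

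\section{Main results}

Throughout, a \emph{manifold} is a compact connected $d$-dimensional Riemannian manifold, of volume one unless we say otherwise. If it is closed (has no boundary), the metric need only be continuous. If it has a boundary, we assume that the metric and the boundary are smooth and impose the Neumann condition. We write $0=\lambda_0<\lambda_1\le\cdots$ for the eigenvalues of $-\Delta$, and $\phi_0=1,\phi_1,\dots$ for any corresponding real orthonormal basis. The Riemannian distance is $\rho$, the volume of the unit ball of $\RR^d$ is $\omega_d$, and $\wh f(x)=\int f(\xi)e^{-2\pi i\langle x,\xi\rangle}d\xi$. Points $x_n$ may be repeated.

\subsection{The sharp constant on general manifolds.}
Define
\begin{equation}\label{e.kappa}
\kappa_d=\inf\ \frac{1}{\omega_d\sum_n a_n^2}\int_{|\xi|<1}\Big|\sum_{n=1}^Na_ne^{2\pi i\langle\xi,x_n\rangle}\Big|^2d\xi ,
\end{equation}
where the infimum is over all $N$, all $x_n\in\RR^d$ and all $a_n\ge0$, not all zero. Call a real even Schwartz function $f$ on $\RR^d$ \emph{admissible} if $f(\xi)\le0$ for $|\xi|\ge1$, $\wh f\ge0$ and $\wh f(0)>0$. The Cohn--Elkies upper bound \cite{CE} for the density of sphere packings is
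$$\LP=\inf_{f\ \mathrm{admissible}}\frac{\omega_d\,f(0)}{2^d\,\wh f(0)} .$$
Let $\lat$ be the largest density of a lattice packing in $\RR^d$.

\begin{theorem}\label{t.1}
Let $M$ be a manifold, and let $\kappa(M,X)$ be the largest constant such that
$$\sum_{k=0}^{X}\Big|\sum_{n=1}^N a_n\phi_k(x_n)\Big|^2\ge\kappa(M,X)\,X\sum_{n=1}^Na_n^2$$
for all $N$, all $x_n\in M$ and all $a_n\ge0$. Then
$$\lim_{X\to\infty}\kappa(M,X)=\kappa_d,\qquad\text{and}\qquad \frac{2^{-d}}{\LP}\le\kappa_d\le\frac{2^{-d}}{\lat}.$$
In particular,
\begin{equation}\label{e.values}
\kappa_1=\frac12,\qquad\kappa_2=\frac{\sqrt3}{2\pi},\qquad\kappa_8=\frac{3}{2\pi^4},\qquad\kappa_{24}=\frac{12!}{(4\pi)^{12}} .
\end{equation}
\end{theorem}

The values \eqref{e.values} rest on the known equality $\LP=\lat$ in these dimensions, where the common value is $1$, $\pi/\sqrt{12}$, $\pi^4/384$ and $\pi^{12}/12!$, respectively. The case $d=1$ is elementary. For $d=8$, $24$ and $2$, a radial admissible function attaining this value is constructed in \cite{via}, \cite{CKMRV} and the recent computer-assisted preprint \cite{planar}, respectively. Only our explicit statements for $d=2$ depend on \cite{planar}.

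On flat tori the inequality holds with no error term (Lemma \ref{l.torus}). For instance, the best constant in \eqref{e.mont} is $\sqrt3/2$ instead of $\pi/4$.

We do not obtain a closed form for $\kappa_d$ in the remaining dimensions. For $d=3$, Theorem \ref{t.1} and the numerical bound in \cite{CE} give $0.160<\kappa_3<0.169$. One should not expect lattices to be extremal in general: by Lemma \ref{l.torus}, the periodic configurations of \cite{CCV,park} give better upper bounds for $\kappa_d$ than all known lattices when $d=10,11,12,20$.

\subsection{A transference principle.}
The existence of the limit comes from a stronger statement, in which the weights $a=(a_1,\dots,a_N)$ are prescribed. Put
$$S_M(X,a)=\min_{x_1,\dots,x_N\in M}\ \sum_{k=0}^{X}\Big|\sum_{n=1}^N a_n\phi_k(x_n)\Big|^2 .$$

\begin{theorem}\label{t.2}
Let $M$ and $M'$ be manifolds of dimension $d$, with $M$ closed. As $X\to\infty$,
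$$\frac{S_{M'}(X',a)}{X'}\le(1+o(1))\,\frac{S_M(X,a)}{X},$$
uniformly in $X'\ge X$, in $N$, and in the weights $a_n\ge0$. In particular, every closed manifold satisfies
$$S_M(X,a)=(1+o(1))\,S_{\TT^d}(X,a),$$
uniformly in $N$ and $a$.
\end{theorem}

No relation between $N$ and $X$ is assumed. Thus, to leading order, the whole extremal problem is independent of the geometry and the topology. The hypothesis that $M$ is closed is needed. On $[0,1]$, a single unit mass at $3/(4X)$ gives a sum below $0.8X$ for large $X$, whereas on the circle a unit mass always gives $(1+o(1))X$.

\subsection{Vector weights and the error term.}
By \emph{vector weights} we mean vectors $a_1,\dots,a_N$ in a Euclidean space, of any dimension, such that $a_n\cdot a_m\ge0$ for all $n,m$. For this wider class we can identify the constant for all $d$.

\begin{theorem}\label{t.3}
Theorem \ref{t.2} holds for vector weights. On every manifold, the largest constant $\kappa^*(M,X)$ such that
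$$\sum_{k=0}^{X}\Big|\sum_{n=1}^N a_n\phi_k(x_n)\Big|^2\ge\kappa^*(M,X)\,X\sum_{n=1}^N|a_n|^2$$
for all points and all vector weights tends to $2^{-d}/\LP$ as $X\to\infty$.
\end{theorem}

Since $(\LP)^{1/d}\to\sqrt{e/(2\pi)}$ by \cite{ten}, this constant is $(\pi/(2e)+o(1))^{d/2}$ as $d\to\infty$. It is exponentially larger than $2^{-d}$, and hence so is $\kappa_d$.

For smooth metrics, the lower bound holds with an error as small as the remainder in Weyl's law.

\begin{theorem}\label{t.4}
Let $M$ be smooth and closed, and let $f$ be radial and admissible. Then for all $X\ge1$, all $x_n\in M$ and all $a_n\ge0$,
$$\sum_{k=0}^{X}\Big|\sum_{n=1}^N a_n\phi_k(x_n)\Big|^2\ge\Big(\frac{\wh f(0)}{\omega_df(0)}\,X-C_{M,f}\,X^{1-\frac1d}\Big)\sum_{n=1}^Na_n^2 .$$
In particular, $\kappa(M,X)\ge\kappa_d-C_MX^{-1/d}$ for $d=2,8,24$.
\end{theorem}

Consequences for numerical integration are collected in \S\ref{s.cor}.

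\section{Transference between manifolds: proof of Theorem \ref{t.2}}

We work with vector weights throughout this section. A \emph{configuration} is a sum $\mu=\sum_na_n\delta_{x_n}$, and $\wh\mu(k)=\sum_na_n\phi_k(x_n)$. The plan is to cut an optimal configuration into small cubes and reassemble it on $M'$. Cutting into cubes is familiar from short-range Riesz energies \cite{HS}. Here the kernel oscillates and is not of short range, so we first replace it by a signed combination of heat kernels, following Karamata's proof of the Tauberian theorem. We then need to control all errors by the spectral sum itself.

\subsection{The heat kernel.}
Let $p_t(x,y)=\sum_ke^{-t\lambda_k}\phi_k(x)\phi_k(y)$, and put
$$\gamma(r)=(4\pi)^{-d/2}e^{-r^2/4},\qquad w(r)=(1+r)^{-d-1}.$$

\begin{lem}\label{l.heat}
Let $M$ be closed, of any volume, and write $\rho=\rho(x,y)$. Then
\begin{align}
&0\le p_t(x,y)\le Ct^{-d/2}e^{-c\rho^2/t}\qquad(0<t\le1),\label{e.gauss}\\
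&t^{d/2}p_t(x,y)=\gamma(\rho/\sqrt t)+o(1)\,w(\rho/\sqrt t)\qquad(t\to0),\label{e.short}
\end{align}
uniformly in $x,y\in M$.
\end{lem}

\begin{proof}
This is classical for smooth metrics; we include the argument for continuous ones. Such a metric $g$ is uniformly equivalent to a smooth one. Hence \eqref{e.gauss} holds, as does the scale-invariant interior H\"older estimate for solutions of the heat equation \cite{SC}.

By \eqref{e.gauss} and compactness, it suffices to prove that $t_j^{d/2}p_{t_j}(x_j,y_j)\to\gamma(r)$ whenever $t_j\to0$, $x_j\to x$ and $\rho(x_j,y_j)/\sqrt{t_j}\to r<\infty$. Take coordinates near $x$ in which $g(x)$ is the identity, and set
$$u_j(s,z)=t_j^{d/2}p_{st_j}(x_j,x_j+\sqrt{t_j}\,z).$$
This is a weak solution of the heat equation for the metric $g(x_j+\sqrt{t_j}z)$, which tends locally uniformly to the Euclidean metric. By \eqref{e.gauss}, the H\"older estimate and Caccioppoli's inequality, every subsequence has a further subsequence converging locally uniformly on $(0,\infty)\times\RR^d$, with gradients converging weakly in $L^2_{\rm loc}$. The limit $u$ solves the Euclidean heat equation and satisfies $0\le u\le Cs^{-d/2}e^{-c'|z|^2/s}$. Moreover $\int u(s,z)\,dz=1$, by \eqref{e.gauss} and $\int p_t(x,y)\,dy=1$. Therefore $u(s,\cdot)\to\delta_0$ as $s\to0$, and so $u(1,z)=\gamma(|z|)$. Finally $y_j=x_j+\sqrt{t_j}z_j$ with $|z_j|\to r$, which gives the claim.
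\end{proof}

If $M$ has a boundary, let $\widetilde M$ be its double, with reflection $x\mapsto\bar x$. In normal collar coordinates the doubled metric is continuous, so $\widetilde M$ is a closed manifold of volume two. The Neumann eigenfunctions of $M$ are the restrictions of the even eigenfunctions of $\widetilde M$, and
$$p_t(x,y)=\widetilde p_t(x,y)+\widetilde p_t(x,\bar y).$$
Hence \eqref{e.gauss} holds on $M$, and \eqref{e.short} holds uniformly for $x,y$ at any fixed positive distance from $\partial M$. In all cases $t^{d/2}\int p_t(x,x)\,dx\to(4\pi)^{-d/2}$, and Karamata's theorem gives Weyl's law
\begin{equation}\label{e.weyl}
X=(1+o(1))\,\omega_d\big(\sqrt{\lambda_X}/2\pi\big)^d .
\end{equation}

\subsection{Three comparable energies.}
For a configuration $\mu$, define
\begin{gather*}
Q_L(\mu)=\sum_{\lambda_k<L^2}|\wh\mu(k)|^2,\qquad H_t(\mu)=\sum_ke^{-t\lambda_k}|\wh\mu(k)|^2=\sum_{n,m}a_n\cdot a_m\,p_t(x_n,x_m),\\
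G_L(\mu)=L^d\sum_{n,m}a_n\cdot a_m\,w\big(L\rho(x_n,x_m)\big).
\end{gather*}
For smooth metrics and scalar weights, the lower bound for $Q_L$ in the next lemma is essentially contained in \cite{BGG}. We give a short proof that uses only the heat kernel.

\begin{lem}\label{l.comp}
Let $M$ be closed. For $L\ge L_0(M)$ and every configuration $\mu$,
$$Q_L(\mu)\asymp H_{1/L^2}(\mu)\asymp G_L(\mu),$$
with constants depending only on $M$.
\end{lem}

\begin{proof}
Let $\Pi(r)$ be the sum of $a_n\cdot a_m$ over all pairs $(n,m)$ with $\rho(x_n,x_m)\le r$. We claim that
\begin{equation}\label{e.doubling}
\Pi(Kr)\le CK^d\,\Pi(r)\qquad(K\ge1,\ r>0).
\end{equation}
Take a maximal $r/2$-separated set $\{z_i\}$, and partition $M$ into cells $V_i$ contained in the closed balls of radius $r/2$ about the $z_i$. Put $A_i=\sum_{x_n\in V_i}a_n$, so that $\sum_i|A_i|^2\le\Pi(r)$. Then $\Pi(Kr)$ is at most the sum of $A_i\cdot A_j$ over the pairs with $\rho(z_i,z_j)\le(K+1)r$. By volume comparison, each $i$ has at most $CK^d$ such partners $j$. The inequality $2A_i\cdot A_j\le|A_i|^2+|A_j|^2$ now gives \eqref{e.doubling}.

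Summing \eqref{e.doubling} over dyadic $K$ gives $G_L\lesssim L^d\Pi(1/L)$. For large $L$, Lemma \ref{l.heat} gives $L^d\Pi(1/L)\lesssim H_{1/L^2}\lesssim G_L$. Hence these three quantities are comparable. In particular, there is $C_1\ge1$ such that $H_t\le C_1H_{2t}$ for all small $t$. Take $t=\log(2C_1)/L^2$ and split the spectrum at $L^2$:
$$H_{2t}\le Q_L+e^{-tL^2}H_t\le Q_L+\tfrac12H_{2t}.$$
Thus $Q_L\ge\frac12H_{2t}\gtrsim L^d\Pi(1/L)$. Conversely, $Q_L\le eH_{1/L^2}$.
\end{proof}

\subsection{Packing with cubes.}
An \emph{$\eps$-cube of side $\ell$} is the image of a map $\psi:[0,\ell]^d\to M$ such that
$$(1+\eps)^{-1}|u-v|\le\rho(\psi(u),\psi(v))\le(1+\eps)|u-v| .$$
Its volume lies between $(1+\eps)^{-d}\ell^d$ and $(1+\eps)^d\ell^d$.

\begin{lem}\label{l.cubes}
Let $M$ be closed, of any volume, let $0<\eps<1/2$, and let $0<\ell\le\ell_0(M,\eps)$. For every Borel probability measure $\tau$ on $M$ there are finitely many $\eps$-cubes of side $\ell$, at mutual distance at least $\eps\ell/(4d)$, whose union has $\tau$-measure at least $1-\eps$.
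\end{lem}

\begin{proof}
Since the metric is continuous, there are $r_0>0$ and points $z_1,\dots,z_p$ with the following properties. The balls $B(z_j,r_0)$ cover $M$. Each $B(z_j,2r_0)$ lies in the image of a $(1+\eps)$-bi-Lipschitz chart $\chi_j:\{|u|<4r_0\}\to M$ with $\chi_j(0)=z_j$.

Choose $r$ uniformly at random in $[r_0,2r_0]$, and partition $M$ into the sets
$$W_j=B(z_j,r)\setminus\bigcup_{i<j}B(z_i,r).$$
Let $\ell'=\ell(1+\eps/(2d))$, and independently choose $v$ uniformly in $[0,\ell']^d$. Consider the grid of cubes $v+\ell'n+[0,\ell]^d$, $n\in\ZZ^d$. For each $j$, keep those images under $\chi_j$ of grid cubes whose $\ell$-neighbourhood lies in $W_j$. The cubes that we keep have the stated separation.

Fix $x\in M$ and put $D=2\sqrt d+1$. With probability at least $1-2pD\ell/r_0$, we have $|\rho(x,z_i)-r|>D\ell$ for all $i$. In that case $B(x,D\ell)$ lies in a single $W_j$. Given such an $r$, the point $\chi_j^{-1}(x)$ lies in a grid cube with probability $(\ell/\ell')^d\ge1-\eps/2$. If $\sqrt d\,\ell<r_0$, this grid cube is in the domain of $\chi_j$, and its image is kept. So for small $\ell$, every point is covered with probability at least $1-\eps$. Integrating against $\tau$ and applying Fubini's theorem gives a suitable pair $(r,v)$.
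\end{proof}

We shall also place points at random. If $y_n$ are independent uniform points of a manifold, then orthonormality gives, as in \cite[Proposition 2]{BGG},
\begin{equation}\label{e.random}
\mathbb E\sum_{k=0}^X\Big|\sum_na_n\phi_k(y_n)\Big|^2=\Big|\sum_na_n\Big|^2+X\sum_n|a_n|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{t.2}.}
Primes refer to $M'$. We choose parameters in the order $\theta,\eta,\eps,\ell$ and then let $X\to\infty$. Constants $C$ depend only on $M$, while constants $C_h$ may also depend on $M'$ and on the function $h$ below. All $o(1)$ terms are uniform in $X'\geq X$ and in the configuration.

\smallskip
\emph{Step 1: the multiplier.} Fix $\theta,\eta\in(0,1)$. There is a finite sum $h(s)=\sum_{j=1}^Jc_je^{-js}$ such that
\begin{equation}\label{e.h}
\mathbf 1_{[0,\theta^4]}(s)\le h(s)\le\mathbf 1_{[0,1)}(s)+\eta e^{-s}\qquad(s\ge0).
\end{equation}
Indeed, take a continuous $\chi$ with $\mathbf 1_{[0,\theta^4]}\le\chi\le\mathbf 1_{[0,1)}$. The function $u(y)=\chi(-\log y)/y$ extends continuously to $[0,1]$, so there is a polynomial $P$ with $u\le P\le u+\eta$ there. Put $h(s)=e^{-s}P(e^{-s})$.

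By \eqref{e.short}, the kernel
$$K_L(x,y)=\sum_kh(\lambda_k/L^2)\phi_k(x)\phi_k(y)=\sum_jc_j\,p_{j/L^2}(x,y)$$
satisfies
\begin{equation}\label{e.K}
L^{-d}K_L(x,y)=\Phi(L\rho)+o(1)\,w(L\rho),\qquad\Phi(r)=\sum_jc_jj^{-d/2}\gamma(r/\sqrt j).
\end{equation}
The same formula, with the same $\Phi$, holds on $M'$ away from the boundary. Since $\Phi$ is a combination of Gaussians,
\begin{equation}\label{e.Phi}
|\Phi(sr)-\Phi(r)|\le C_h|s-1|\,w(r)\qquad(1/4\le s\le4,\ r\geq0).
\end{equation}

\emph{Step 2: cutting.} Take $\eps\in(0,1/2)$ so small that $\theta^d(1+\eps)^{2d}\le1-2\eps$, and then fix a small $\ell$. Put
$$L=\sqrt{\lambda_X},\qquad\Lambda=\theta^{-2}\sqrt{\lambda'_{X'}},\qquad\sigma=L/\Lambda .$$
By \eqref{e.weyl},
\begin{equation}\label{e.sigma}
\sigma^{-d}=(1+o(1))\,\theta^{-2d}X'/X ,
\end{equation}
so $\sigma\le\theta$ for large $X$.

We may assume $a\neq0$. Let $\mu$ attain $S=S_M(X,a)$. Then $Q_L(\mu)\le S$, and so $G_L(\mu)\le CS$ by Lemma \ref{l.comp}. Apply Lemma \ref{l.cubes} to the probability measure proportional to
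$$\sum_n\Big(\sum_ma_n\cdot a_m\,w\big(L\rho(x_n,x_m)\big)\Big)\delta_{x_n}.$$
We obtain cubes $\psi_i([0,\ell]^d)$, $1\le i\le q$. Comparing volumes gives $q\le(1+\eps)^d\ell^{-d}$. Write $\mu=\mu_1+\mu_2$, where $\mu_1$ is the part lying in the cubes. Since all $a_n\cdot a_m$ are nonnegative,
\begin{equation}\label{e.G}
G_L(\mu_1)\le CS,\qquad G_L(\mu_2)\le\eps\,G_L(\mu)\le C\eps S .
\end{equation}
Lemma \ref{l.comp} and the triangle inequality for $Q_L^{1/2}$ then give
\begin{equation}\label{e.Q}
Q_L(\mu_2)\le C\eps S,\qquad Q_L(\mu_1)\le(1+C\sqrt\eps)S .
\end{equation}

\emph{Step 3: reassembling.} Apply Lemma \ref{l.cubes} on $M'$, with side $\theta\ell$ and with $\tau$ the volume measure of $M'$. If $M'$ has a boundary, apply the lemma on the double and keep only the cubes in $M'$ at distance at least $\ell$ from $\partial M'$; this loses volume $O(\ell)$. In both cases we obtain separated cubes $\psi_i'([0,\theta\ell]^d)$ of total volume at least $1-2\eps$. Their number is at least
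$$(1-2\eps)(1+\eps)^{-d}(\theta\ell)^{-d}\ge(1+\eps)^d\ell^{-d}\ge q .$$
We can therefore define $T(\psi_i(u))=\psi_i'(\sigma u)$ for $u\in[0,\ell]^d$ and $i\le q$. We claim that for all $x,y$ in the union of the cubes of $M$,
\begin{equation}\label{e.compare}
\big|\Lambda^{-d}K'_\Lambda(Tx,Ty)-L^{-d}K_L(x,y)\big|\le(C_h\eps+o(1))\,w\big(L\rho(x,y)\big).
\end{equation}
If $x$ and $y$ lie in the same cube, then $\Lambda\rho'(Tx,Ty)=sL\rho(x,y)$ for some $s$ with $(1+\eps)^{-2}\le s\le(1+\eps)^2$, and \eqref{e.compare} follows from \eqref{e.K} and \eqref{e.Phi}. If they lie in different cubes, then both $\rho(x,y)$ and $\rho'(Tx,Ty)$ are at least $\eps\theta\ell/(4d)$. By \eqref{e.gauss} and $\Lambda\ge L$, both kernel terms are then exponentially small in $L^2$, whereas $w(L\rho)\ge(1+L\operatorname{diam}M)^{-d-1}$. This proves the claim.

Let $\mu_1'$ be obtained from $\mu_1$ by moving each point by $T$. For $k\le X'$ we have $\lambda_k'/\Lambda^2\le\theta^4$. Use the left inequality in \eqref{e.h}, then \eqref{e.compare}, and then the right inequality in \eqref{e.h}:
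\begin{align*}
\sigma^d\sum_{k=0}^{X'}|\wh{\mu_1'}(k)|^2&\le\sigma^d\sum_kh(\lambda_k'/\Lambda^2)\,|\wh{\mu_1'}(k)|^2\\
&\le\sum_kh(\lambda_k/L^2)\,|\wh{\mu_1}(k)|^2+(C_h\eps+o(1))\,G_L(\mu_1)\\
&\le Q_L(\mu_1)+\eta H_{1/L^2}(\mu_1)+(C_h\eps+o(1))\,G_L(\mu_1).
\end{align*}
By Lemma \ref{l.comp} and \eqref{e.sigma}--\eqref{e.Q}, we conclude that
\begin{equation}\label{e.part1}
\frac1{X'}\sum_{k=0}^{X'}|\wh{\mu_1'}(k)|^2\le\theta^{-2d}\big(1+C\eta+C_h\sqrt\eps+o(1)\big)\frac SX .
\end{equation}

\emph{Step 4: the remaining points.} Let $I$ be the set of indices of $\mu_2$. We have $|\sum_Ia_n|^2\le Q_L(\mu_2)$, and $X\sum_I|a_n|^2\le CG_L(\mu_2)$ by \eqref{e.weyl}. By \eqref{e.random}, \eqref{e.G}, \eqref{e.Q} and $X'\geq X$, these weights can be placed on $M'$ so that the resulting configuration $\mu_2'$ satisfies
\begin{equation}\label{e.part2}
\frac1{X'}\sum_{k=0}^{X'}|\wh{\mu_2'}(k)|^2\le\frac1X\Big|\sum_Ia_n\Big|^2+\sum_I|a_n|^2\le C\eps\,\frac SX .
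\end{equation}
The configuration $\mu_1'+\mu_2'$ has exactly the weights $a$. By \eqref{e.part1}, \eqref{e.part2} and the triangle inequality,
$$\Big(\frac{S_{M'}(X',a)}{X'}\Big)^{1/2}\le\Big[\theta^{-d}\big(1+C\eta+C_h\sqrt\eps+o(1)\big)^{1/2}+C\sqrt\eps\Big]\Big(\frac SX\Big)^{1/2}.$$
The bracket is as close to $1$ as we wish if we choose $\theta$ near $1$, then $\eta$ small, then $\eps$ small, and then $X$ large. This proves the first assertion. The second follows by applying the first in both directions with $X'=X$. \qed

\section{The sharp constants: proofs of Theorems \ref{t.1}, \ref{t.3} and \ref{t.4}}

Let $\kappa_d^*\le\kappa_d$ be the infimum \eqref{e.kappa} taken over vector weights.

\begin{lem}\label{l.torus}
For every lattice $\Gamma\subset\RR^d$, every $R>0$, and all $x_n\in\RR^d$ and $a_n\ge0$,
\begin{equation}\label{e.torus}
\sum_{k\in\Gamma,\ |k|<R}\Big|\sum_na_ne^{2\pi i\langle k,x_n\rangle}\Big|^2\ge\kappa_d\,\frac{\omega_dR^d}{\det\Gamma}\sum_n|a_n|^2 .
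\end{equation}
The same holds for vector weights, with $\kappa_d^*$ in place of $\kappa_d$.
\end{lem}

\begin{proof}
Let $E(\xi)=\sum_na_ne^{2\pi i\langle\xi,x_n\rangle}$, and let $v_1,\dots,v_d$ be a basis of the dual lattice $\Gamma^*$. Replace each $x_n$ by its $m^d$ translates $x_n+\sum_ij_iv_i$, $0\le j_i<m$, each with weight $a_n$. After a dilation, \eqref{e.kappa} gives, for $R'<R$,
$$\int_{|\xi|\le R'}|E(\xi)|^2\prod_{i=1}^d\frac1m\Big|\sum_{j=0}^{m-1}e^{2\pi ij\langle\xi,v_i\rangle}\Big|^2d\xi\ge\kappa_d\,\omega_d(R')^d\sum_n|a_n|^2 .$$
As $m\to\infty$, the product of Fej\'er kernels converges vaguely to $\det\Gamma\sum_{k\in\Gamma}\delta_k$. So the upper limit of the left-hand side is at most $\det\Gamma\sum_{|k|\le R'}|E(k)|^2$. Now let $R'\uparrow R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.1}]
First let $M=\TT^d$ and $R=\sqrt{\lambda_X}/2\pi$, so that $X\sim\omega_dR^d$. The sum over the first $X+1$ eigenfunctions lies between the sums over the frequencies $|k|<R$ and $|k|\le R$. Lemma \ref{l.torus} therefore gives $\liminf\kappa(\TT^d,X)\ge\kappa_d$. For the opposite bound, fix a configuration in $\RR^d$ with exponential sum $E$, and use the points $x_n/R$ on the torus. The Riemann sums $R^{-d}\sum_{|k|\le R}|E(k/R)|^2$ tend to $\int_{|\xi|<1}|E|^2$. Hence $\limsup\kappa(\TT^d,X)\le\kappa_d$.

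Since $\kappa(M,X)=\inf_aS_M(X,a)/(X\sum a_n^2)$, Theorem \ref{t.2} now shows that $\kappa(M,X)\to\kappa_d$ for every closed $M$. It also shows that $\limsup\kappa(M,X)\le\kappa_d$ when $M$ has a boundary.

It remains to prove the lower bound in the presence of a boundary. By \eqref{e.weyl}, the lower bound is equivalent to
\begin{equation}\label{e.Lform}
Q_L(\mu)\ge(\kappa_d-o(1))\,\omega_d(L/2\pi)^d\sum_na_n^2\qquad(L\to\infty).
\end{equation}
This form is invariant under rescaling of the metric, so it holds on the double $\widetilde M$. Apply it to $\widetilde\mu=\sum_na_n(\delta_{x_n}+\delta_{\bar x_n})$, whose squared weights sum to $2\sum a_n^2$. The odd eigenfunctions annihilate $\widetilde\mu$, and the normalized even ones restrict to $\phi_k/\sqrt2$. Thus $Q_L(\widetilde\mu)=2Q_L(\mu)$, and \eqref{e.Lform} holds on $M$.

Next we bound $\kappa_d$. If $f$ is admissible, then $|f|\le f(0)$ because $\wh f\ge0$. So $f/f(0)$ is at most the indicator function of the open unit ball. As in the argument of Cohn and Elkies, for scalar or vector weights,
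$$\int_{|\xi|<1}|E|^2\ge\frac1{f(0)}\int f\,|E|^2=\frac1{f(0)}\sum_{n,m}a_n\cdot a_m\,\wh f(x_n-x_m)\ge\frac{\wh f(0)}{f(0)}\sum_n|a_n|^2 .$$
Therefore
\begin{equation}\label{e.LPlower}
\kappa_d\ge\kappa_d^*\ge2^{-d}/\LP .
\end{equation}
For the upper bound, apply \eqref{e.torus} to a single point, with $R$ the minimal distance of $\Gamma$. Only $k=0$ contributes, and $\omega_dR^d/\det\Gamma$ is $2^d$ times the packing density of $\Gamma$. Hence $\kappa_d\le2^{-d}/\lat$. The two bounds coincide for $d=1,2,8,24$, which gives \eqref{e.values}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.3}]
Theorem \ref{t.2} was proved for vector weights, and the preceding proof shows without change that $\kappa^*(M,X)\to\kappa_d^*$. By \eqref{e.LPlower}, it remains to prove that $\kappa_d^*\le2^{-d}/\LP$. This is a form of strong duality for the Cohn--Elkies program; compare \cite{CLS,KLM}. We derive it from finite linear programming.

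Fix $R>0$, and put $B=\{k\in\ZZ^d:|k|<R\}$ and $b=\kappa_d^*\omega_dR^d>0$. Let $q>2R$ be an even integer, and view $B$ as a subset of $Z=(\ZZ/q\ZZ)^d$. For a real even function $v$ on $Z$, write $\wh v(k)=\sum_{n\in Z}v(n)e^{-2\pi i\langle k,n\rangle/q}$. If $v\ge0$ and $\wh v\ge0$, then $(v(n-m))_{n,m\in Z}$ is the Gram matrix of a system of vector weights $(a_n)_{n\in Z}$. Place $a_n$ at the point $n/q$. Lemma \ref{l.torus} with $\Gamma=\ZZ^d$, divided by $q^d$, gives
$$\sum_{k\in B}\wh v(k)\ge b\,v(0).$$
By Farkas' lemma, there are even functions $u_1,u_2\ge0$ on $Z$ such that
$$\sum_{k\in B}\wh v(k)-b\,v(0)=\sum_Zu_1\wh v+\sum_Zu_2v$$
for every even $v$. Put $F=\mathbf 1_B-u_1$. Since $\sum F\wh v=\sum\wh Fv$, we get $\wh F=b\,\delta_0+u_2\ge0$. Thus $F$ is positive definite, $|F|\le F(0)\le1$, $F\le0$ outside $B$, and $\sum_ZF\ge b$.

Regard $F$ as a periodic function on $\ZZ^d$, and put
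$$F_1=FW,\qquad W(k)=\prod_{i=1}^d(1-2|k_i|/q)_+ .$$
Then $F_1$ is positive definite and finitely supported, it is nonpositive outside $B$, and
$$\sum_{\ZZ^d}F_1\ge b-\sum_{k\in B}(1-W(k))=b-o(1)\qquad(q\to\infty).$$
Given $\eps>0$, take an even smooth function $\psi\ge0$, supported in $(-\frac12,\frac12)^d$, with $\int\psi^2=1$ and $(\int\psi)^2\ge1-\eps$. The function
$$f(\xi)=\sum_kF_1(k)\,(\psi*\psi)(\xi-k)$$
is smooth and compactly supported. It satisfies $\wh f\ge0$, $f(0)\le1$ and $\wh f(0)\ge(1-\eps)(b-o(1))$. Moreover $f(\xi)\le0$ for $|\xi|\ge R+\sqrt d$. So $f((R+\sqrt d)\,\cdot)$ is admissible for large $q$. Letting $q\to\infty$ and $\eps\to0$, we obtain
$$\frac{2^{-d}}{\LP}\ge\frac{b}{\omega_d(R+\sqrt d)^d}=\kappa_d^*\Big(\frac R{R+\sqrt d}\Big)^d .$$
Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.4}]
We identify radial functions with their profiles, and use the following result of Gariboldi and Gigante \cite[Theorem 1(i)]{GG}. There is a smooth function $\alpha\ge0$ on $M\times M$, with $\alpha(x,x)=1$, such that for every radial $h\in C^{3d+3}(\RR^d)$ supported in the unit ball and every $L\in\{\sqrt{\lambda_k}:k\ge1\}$,
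\begin{equation}\label{e.GG}
\sum_kh\Big(\frac{\sqrt{\lambda_k}}L\Big)\phi_k(x)\phi_k(y)=\alpha(x,y)\Big(\frac L{2\pi}\Big)^d\,\wh h\Big(\frac{L\rho}{2\pi}\Big)+O\big(L^{d-2}w(L\rho)\big).
\end{equation}
By the uniform boundedness principle, the implied constant is at most $C_M\|h\|_{C^{3d+3}}$.

For large $L$, formula \eqref{e.GG} also holds for the Schwartz function $f$. To see this, decompose $f=\sum_{j\ge0}f_j$ dyadically, with $f_j$ radial and supported in $|\xi|\le2^{j+1}$. By Weyl's law we may choose $L_j\in\{\sqrt{\lambda_k}\}$ with $2^{j+1}L\le L_j\le2^{j+2}L$. Apply \eqref{e.GG} at frequency $L_j$ to $h_j=f_j(L_j\,\cdot/L)$. The main terms add up to the main term for $f$. The errors add up to $O(L^{d-2}w(L\rho))$, because $\|h_j\|_{C^{3d+3}}$ decays faster than any power of $2^{-j}$.

Normalize $f(0)=1$, so that $f$ is at most the indicator function of the open unit ball. Let $L=\sqrt{\lambda_X}$ be large. The main term in \eqref{e.GG} is nonnegative, so we may keep only its diagonal part:
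$$Q_L(\mu)\ge\sum_kf\Big(\frac{\sqrt{\lambda_k}}L\Big)|\wh\mu(k)|^2\ge\wh f(0)\Big(\frac L{2\pi}\Big)^d\sum_na_n^2-CL^{-2}G_L(\mu).$$
By Lemma \ref{l.comp}, the last term is at most $CL^{-2}Q_L(\mu)$ and can be moved to the left. H\"ormander's form of Weyl's law \cite{hor},
$$\omega_d(L/2\pi)^d=X+O(X^{1-1/d}),$$
now gives the result for large $X$. For bounded $X$ we enlarge the constant. For $d=2,8,24$ we take for $f$ the optimal function from \cite{planar}, \cite{via} or \cite{CKMRV}.
\end{proof}

\section{Some corollaries for numerical integration}\label{s.cor}

In the four dimensions where $\kappa_d$ is known, we can determine the minimum for equal weights over the whole range of $N$ and $X$.

\begin{corollary}\label{c.1}
Let $M$ be a manifold of dimension $d\in\{1,2,8,24\}$. As $N\to\infty$, uniformly in $X\ge1$,
$$\min_{x_1,\dots,x_N\in M}\ \sum_{k=0}^X\Big|\sum_{n=1}^N\phi_k(x_n)\Big|^2=(1+o(1))\max\{N^2,\ \kappa_dNX\}.$$
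The same holds if one also minimizes over nonnegative weights with sum $N$.
\end{corollary}

\begin{proof}
The term $k=0$ equals $N^2$. If $\kappa_dX\ge N$, then $X\to\infty$, and Theorem \ref{t.1} together with $\sum a_n^2\ge N$ gives the lower bound.

For the upper bound, let $\Gamma$ be a densest lattice with $\det\Gamma=1$, and let $r$ be its minimal distance. Then $\omega_dr^d=1/\kappa_d$. Put $m=\lfloor N^{1/d}\rfloor$. On the torus $\TT_\Gamma=\RR^d/\Gamma^*$, take the $m^d$ points of $m^{-1}\Gamma^*/\Gamma^*$. Their exponential sum vanishes at every $k\in\Gamma\setminus m\Gamma$. So they annihilate $\phi_1,\dots,\phi_Y$, where
$$Y=\#\{k\in\Gamma:0<|k|<mr\}=(1+o(1))\,N/\kappa_d .$$
Add the remaining $N-m^d=o(N)$ points at random, and let $a=(1,\dots,1)$. By \eqref{e.random} and the triangle inequality, $S_{\TT_\Gamma}(Y,a)\le(1+o(1))N^2$. Theorem \ref{t.2} gives
$$S_M(X,a)\le(1+o(1))\,N^2X/Y\qquad(X\ge Y).$$
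For $X\le Y$ we use $S_M(X,a)\le S_M(Y,a)$.
\end{proof}

Corollary \ref{c.1} describes a sharp threshold. Suppose that $X/N\to s\in(0,\infty)$. Then the least possible total squared error
$$\sum_{k=1}^X\Big|\frac1N\sum_{n=1}^N\phi_k(x_n)\Big|^2$$
tends to $(\kappa_ds-1)_+$. On every compact surface, therefore, $N$ points can integrate the first $sN$ eigenfunctions with vanishing total error if and only if $s\le2\pi/\sqrt3$.

\begin{corollary}\label{c.2}
Let $M$ be a manifold of any dimension $d$. If a rule with $N$ nodes and nonnegative weights integrates $\phi_0,\dots,\phi_X$ exactly, then
$$X\le(\kappa_d^{-1}+o(1))N\le(2^d\LP+o(1))N\qquad(N\to\infty).$$
For $d=1,2,8,24$, the constant is attained on a flat torus.
\end{corollary}

\begin{proof}
We may assume that $X\to\infty$. Exactness means that $\sum a_n=1$ and that the spectral sum equals $1$. Theorem \ref{t.1} gives
$$1\ge(\kappa_d-o(1))X\sum_na_n^2\ge(\kappa_d-o(1))X/N .$$
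The $m^d$ lattice points in the previous proof show sharpness.
\end{proof}

Steinerberger \cite{stein} proved this bound for smooth closed manifolds with the constant $(d/2+1)^{d/2+1}/\Gamma(d/2+1)$, which is $4$ for $d=2$ and about $130.2$ for $d=8$. The best constants valid for all manifolds in these two dimensions are thus $2\pi/\sqrt3\approx3.63$ and $2\pi^4/3\approx64.9$.

\begin{thebibliography}{99}

\bibitem{BDS} D. Bilyk, F. Dai, S. Steinerberger, General and refined Montgomery Lemmata, Math. Ann. 373 (2019), 1283--1297.

\bibitem{BGG} L. Brandolini, B. Gariboldi, G. Gigante, On a sharp lemma of Cassels and Montgomery on manifolds, Math. Ann. 379 (2021), 1807--1834.

\bibitem{cassels} J. W. S. Cassels, On the sums of powers of complex numbers, Acta Math. Acad. Sci. Hungar. 7 (1956), 283--289.

\bibitem{CCV} A. Cohen, H. Cohn, M. Viazovska, The stealthiest particle configurations in 8 and 24 dimensions, arXiv:2609.03121.

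\bibitem{CE} H. Cohn, N. Elkies, New upper bounds on sphere packings I, Ann. of Math. 157 (2003), 689--714.

\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko, M. Viazovska, The sphere packing problem in dimension 24, Ann. of Math. 185 (2017), 1017--1033.

\bibitem{CLS} H. Cohn, D. de Laat, A. Salmon, Three-point bounds for sphere packing, arXiv:2206.15373.

\bibitem{DGS} P. Delsarte, J.-M. Goethals, J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.

\bibitem{GG} B. Gariboldi, G. Gigante, Almost positive kernels on compact Riemannian manifolds, Math. Z. 302 (2022); arXiv:2202.11020.

\bibitem{HS} D. P. Hardin, E. B. Saff, Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds, Adv. Math. 193 (2005), 174--204.

\bibitem{hor} L. H\"ormander, The spectral function of an elliptic operator, Acta Math. 121 (1968), 193--218.

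\bibitem{huang} X. Huang, Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy, arXiv:2611.25844.

\bibitem{KLM} M. N. Kolountzakis, N. Lev, M. Matolcsi, The Tur\'an and Delsarte problems and their duals, arXiv:2510.10172.

\bibitem{mont} H. L. Montgomery, Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis, CBMS 84, Amer. Math. Soc., 1994.

\bibitem{planar} OpenAI, A sharp Fourier certificate for planar circle packing, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{ten} OpenAI, Ten advances in mathematics and theoretical computer science, 2026, \url{https://www.openai.com/index/ten-advances-in-mathematics/}.

\bibitem{park} J. Park, Hadamard configurations and sharp cubic-period bounds for stealth in dimensions 10, 11, and 12, arXiv:2611.06148.

\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992), 417--450.

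\bibitem{siegel} C. L. Siegel, \"Uber Gitterpunkte in convexen K\"orpern und ein damit zusammenh\"angendes Extremalproblem, Acta Math. 65 (1935), 307--323.

\bibitem{stein} S. Steinerberger, Spectral limitations of quadrature rules and generalized spherical designs, Int. Math. Res. Not. (2021); arXiv:1708.08736.

\bibitem{via} M. Viazovska, The sphere packing problem in dimension 8, Ann. of Math. 185 (2017), 991--1015.

\bibitem{yudin} V. A. Yudin, Lower bounds for spherical designs, Izv. Math. 61 (1997), 673--683.

\end{thebibliography}

\end{document}
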